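\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks[4]

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title[Recovery from Pauli measurement settings]{Exact recovery and instance optimality from Pauli measurement settings}
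\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compressed sensing recovers an $n$-qubit state of rank $r$ from about $r2^n$ Pauli expectation values. An experiment, however, measures each qubit in one of three bases and obtains a whole distribution of outcomes. We determine how many such settings are needed to recover an arbitrary fixed state. We prove that $O(r\log(2r)(3/2)^n)$ nonadaptive random settings suffice and that every nonadaptive scheme needs $\Omega(r(3/2)^n)$. For pure states the answer is therefore $\Theta((3/2)^n)$. We also establish a phaseless lower Lipschitz bound for Pauli settings. It implies that $O(n^2r(1+1/\sqrt2)^n)$ independent uniform settings give exact recovery by semidefinite feasibility, and $(2,1)$ and $(1,1)$-instance optimality in probability. Both upper bounds are exponentially smaller than the bounds obtained from expectation values.
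\end{abstract}

\maketitle

\section{Introduction}

Let $d=2^n$, and let the unknown be an $n$-qubit \emph{state} $\rho$, that is, a positive semidefinite $d\times d$ matrix of trace one. Many states of interest lie in or near the set
\[
\Sigma_r:=\{W\in\C^{d\times d}: W=W^*,\ \rank W\le r\},\qquad 1\le r\le d.
\]
We write $\|\cdot\|_q$ for the $\ell_q$ norm of a vector and for the Schatten $q$-norm of a matrix. The \emph{best rank-$r$ approximation error} of a Hermitian matrix $H$ is
\[
\sigma_r(H)_q:=\min_{W\in\Sigma_r}\|H-W\|_q=\|H-H_{[r]}\|_q,
\]
where $H_{[r]}$ keeps the $r$ eigenvalues of largest modulus.

Let $\cP=\{X,Y,Z\}$ be the set of Pauli matrices, and let $e_{a,\pm}\in\C^2$ be unit eigenvectors of $a\in\cP$ with eigenvalues $\pm1$. A \emph{setting} is a string $b\in\cP^n$. It defines the orthonormal basis $e_{b,s}:=e_{b_1,s_1}\otimes\cdots\otimes e_{b_n,s_n}$, $s\in\{\pm\}^n$, and the linear map
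\[
\cA_b(H):=\big(e_{b,s}^*He_{b,s}\big)_{s\in\{\pm\}^n},\qquad H\in\C^{d\times d}.
\]
Thus $\cA_b(\rho)$ is the distribution of outcomes when qubit $i$ is measured in the eigenbasis of $b_i$. A family $\cB$ of settings gives the encoder $\cA_\cB(\rho):=(\cA_b(\rho))_{b\in\cB}$. The family may be random, but it is chosen before any data are seen.

Following \cite{CDD}, we call $(\cA_\cB,\Delta)$ \emph{$(q,1)$-instance optimal of order $r$ in probability} if, for each fixed state $\rho$, the decoder $\Delta$ satisfies
\begin{equation}\label{eq:io}
\|\rho-\Delta(\cA_\cB(\rho))\|_q\le C\,r^{1/q-1}\sigma_r(\rho)_1
\end{equation}
with high probability, where $C$ is an absolute constant. In particular, states of rank at most $r$ are then recovered exactly. Full tomography needs all $3^n$ settings. We ask how small $\#\cB$ can be for exact recovery and for \eqref{eq:io}. Throughout, we count settings and not copies of the state.

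\subsection{Pauli expectation values}
The established theory uses the numbers $\tr(P\rho)$ for random $P\in\{I,X,Y,Z\}^{\otimes n}$. This model was introduced in \cite{GLFBE}. Gross \cite{Gross} proved that $O(rd\log d)$ such numbers determine a fixed matrix of rank $r$ by trace norm minimization. Liu \cite{Liu} proved the restricted isometry property for $O(rd\log^6d)$ of them, which gives instance optimality for all states simultaneously. See \cite{QWZ} for a recent survey.

A uniformly random $P$ can be read from a uniformly random setting, by replacing each letter with $I$ with probability $1/4$. Hence these results give $O(nr2^n)$ settings for exact recovery and $O(n^6r2^n)$ settings for instance optimality. They use only one number from each setting. Since a state of rank $r$ has on the order of $r2^n$ parameters, no argument of this kind can lower the base $2$.

\subsection{Complete outcome distributions}
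Experiments record all $2^n$ outcomes of each setting; see \cite{Riofrio}. Gross, Krahmer and Kueng \cite[Section 2.4]{GKK} pointed out that this is the more relevant model and raised the problem of finding recovery guarantees for it. For a pure state $\rho=xx^*$ we have $\cA_b(\rho)=|U_bx|^2$ with $U_b$ unitary, so this is a phase retrieval problem with highly dependent measurements.

If the bases may be entangled, then $O(r)$ of them suffice \cite{BDK}; see also \cite{Vor} for random bases and pure states. Among product bases, $O(n)$ suffice for \emph{almost every} pure state \cite{PZD,VD}, but these results leave out an exceptional set of states. Random Pauli settings were studied numerically in \cite{AKG}. The number of copies needed to learn a pure state from Pauli measurements is $2^n$ up to polynomial factors in $n$, at constant accuracy \cite{GGHSS}. We know of no earlier bound on the number of Pauli settings that covers every pure state and has a base smaller than $2$.

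For sparse vectors, Xia and Xu \cite{XiaXu} obtained instance optimality from phaseless measurements in three steps. They start from a bi-Lipschitz condition for the magnitudes, remove perturbations by a Lipschitz inequality, and bound the Euclidean norm of the tail by $\sigma_k(x)_1/\sqrt k$. Our proof of stable recovery has analogues of the first two steps and uses the same tail bound.

\subsection{Our contribution}
We consider three questions.
\begin{enumerate}[\bf{Question} i: ]
\item What is the least number $L(n,r)$ of settings from which each fixed state of rank at most $r$ can be recovered with probability at least $2/3$?
\item Do Pauli settings satisfy a phaseless lower Lipschitz bound that is strong enough to give stable recovery from exponentially fewer than $r2^n$ settings?
\item For independent uniform settings in that range, does the usual semidefinite program recover $\rho$ exactly, and can \eqref{eq:io} be achieved?
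\end{enumerate}
Theorem \ref{th:exact} and Proposition \ref{pr:lower} answer Question i:
\begin{equation}\label{eq:answer}
\tfrac16\,r\,(3/2)^n\ \le\ L(n,r)\ \le\ (25+8\log r)\,r\,(3/2)^n .
\end{equation}
This is sharp up to a constant for bounded rank, and up to a factor $O(\log 2r)$ for every rank. The main tool is a sharp uncertainty principle for spaces of matrices, Lemma \ref{lem:up}, which plays for ranks the role that a lower Lipschitz bound plays for norms.

Theorems \ref{th:lip} and \ref{th:stable} answer Question ii. Theorem \ref{th:sdp} and Corollary \ref{co:io} answer Question iii. These answers are positive, with the base
\[
\kappa:=1+1/\sqrt2\approx1.707
\]
in place of $2$. We do not know whether $\kappa$ can be lowered to $3/2$ in these recovery results.

\subsection{Organization}
Section \ref{sec:main} states the results. Sections \ref{sec:exact} and \ref{sec:lower} prove the two sides of \eqref{eq:answer}. Section \ref{sec:lip} proves the lower Lipschitz bound. Sections \ref{sec:stable} and \ref{sec:sdp} deduce stable recovery and recovery by semidefinite programming from it.

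\section{Main Results}\label{sec:main}

The simplest decoder returns any element of
\[
\cF_\cB(\rho):=\{\rho'\succeq0:\ \cA_\cB(\rho')=\cA_\cB(\rho)\}.
\]
Finding one is a semidefinite feasibility problem. Every element of $\cF_\cB(\rho)$ is a state, because the entries of $\cA_b(H)$ sum to $\tr H$.

\begin{theorem}\label{th:exact}
Let $1\le r\le2^n$ and $0<\delta<1$. For $0\le j\le n-1$, let $\cB_j$ consist of
\[
L_j:=\big\lceil r(3/2)^j\log(4^{n-j}r^2/\delta)\big\rceil
\]
independent uniform strings in $\cP^j$. Let $\cB$ consist of the string $Z^n$ and the concatenated strings
\[
Z^{n-j-1}Xb,\qquad Z^{n-j-1}Yb\qquad(0\le j\le n-1,\ b\in\cB_j).
\]
Then $\#\cB\le\big(20+4\log(r^2/\delta)\big)\,r\,(3/2)^n$. For each fixed state $\rho$ of rank at most $r$, we have $\cF_\cB(\rho)=\{\rho\}$ with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
See Section \ref{sec:exact}.
\end{proof}

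\begin{remark}
The family $\cB$ rebuilds $\rho$ by merging diagonal blocks along a binary tree. Such a recursion was used for pure states in \cite{PZD,VD,GGHSS}. The new point is the number of settings that one merge needs in the worst case, for every rank. Remark \ref{re:uniform} gives an explicit family of $O(3^{n/2})$ settings that works for all pure states simultaneously.
\end{remark}

No other choice of settings or decoder does substantially better.

\begin{prop}\label{pr:lower}
Let $1\le r\le 2^n$, and let $\cB$ be a random family of at most $L$ settings, with any distribution. Suppose that some decoder recovers each fixed state of rank at most $r$ from $\cA_\cB(\rho)$ with probability at least $2/3$. Then $L\ge\frac16r(3/2)^n$.
\end{prop}
\begin{proof}
See Section \ref{sec:lower}.
\end{proof}

Taking $\delta=1/3$ in Theorem \ref{th:exact} now gives \eqref{eq:answer}. We turn to Question ii. Below, $\E_b$ is the average over $b\in\cP^n$, and square roots of vectors are taken entrywise.

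\begin{theorem}\label{th:lip}
For every Hermitian $H$ and every positive definite $S$ in $\C^{d\times d}$,
\begin{equation}\label{eq:chi}
\E_b\sum_s\frac{\cA_b(H)_s^2}{\cA_b(S)_s}\ \ge\ \kappa^{-n}\,\frac{\|H\|_2^2}{\tr S}.
\end{equation}
Consequently, all states $\rho,\rho'$ satisfy
\begin{equation}\label{eq:hell}
\E_b\big\|\sqrt{\cA_b(\rho)}-\sqrt{\cA_b(\rho')}\big\|_2^2\ \ge\ \tfrac14\,\kappa^{-n}\|\rho-\rho'\|_2^2 .
\end{equation}
\end{theorem}
\begin{proof}
See Section \ref{sec:lip}.
\end{proof}

\begin{remark}
For $\rho=xx^*$ and $\rho'=yy^*$, the left side of \eqref{eq:hell} is $\E_b\||U_bx|-|U_by|\|_2^2$. Thus \eqref{eq:hell} is the lower half of the phaseless bi-Lipschitz condition of \cite{XiaXu}, extended to mixed states. For $S=I$, inequality \eqref{eq:chi} holds with base $3/2$, by the known spectrum of the Pauli measurement channel \cite{HKP}. Related $\ell_1$ bounds appear in \cite{LW}. We need every $S$, because $S$ will depend on the current estimate.

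The condition in \cite{XiaXu} is imposed on the sampled matrix. Here we have it only for the average over all $3^n$ settings. We pass to a small sample by testing each estimate on a setting that it has not yet seen.
\end{remark}

We next describe the stable decoder. Let $\cD$ be the set of block diagonal states $\omega=\omega_+\oplus\omega_-$ with $d\times d$ blocks. Put
\[
h(\omega):=\omega_+-\omega_-,\qquad \omega^\circ:=I_{2d}/(2d).
\]
Then $h(\cD)$ is the set of Hermitian $H$ with $\|H\|_1\le1$. Given a positive definite $\omega\in\cD$, a setting $b$ and $y\in\R^d$, let
\begin{equation}\label{eq:g}
q:=\cA_b(\omega_++\omega_-),\quad z:=y-\cA_b(h(\omega)),\quad g_s:=\frac{z_s}{2(q_s+|z_s|)},
\end{equation}
and let $G:=\sum_sg_se_{b,s}e_{b,s}^*$. Define
\[
\cU(\omega;b,y):=N^{-1}\big(\exp(\log\omega_++G)\oplus\exp(\log\omega_--G)\big),
\]
where $N$ makes the trace equal to one. This is a matrix exponentiated gradient step \cite{TRW}, a method applied to tomography in \cite{YFT}. We restart it with shrinking radii, as is done for sparse vectors in \cite{ANW}.

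\begin{defi}\label{de:dec}
The decoder receives $W_0\in\Sigma_{2r}$, a number $\theta_0>0$, and $K$ batches of $T$ pairs (setting, data). For $k=0,\ldots,K-1$, let $\theta_k:=2^{-k}\theta_0$ and $R_k:=2\sqrt r\,\theta_k$, and process the next batch $(b_t,y_t)_{t=1}^T$ as follows.
\begin{enumerate}[1:]
\item Set $\omega_1:=\omega^\circ$ and $\omega_{t+1}:=\cU\big(\omega_t;b_t,(y_t-\cA_{b_t}(W_k))/R_k\big)$.
\item Let $H_k$ be the Euclidean projection of $\frac{R_k}T\sum_{t=1}^Th(\omega_t)$ onto the ball $\{H:\|H\|_2\le\theta_k\}$.
\item Set $W_{k+1}:=(W_k+H_k)_{[2r]}$.
\end{enumerate}
The output is $W_K$.
\end{defi}

\begin{theorem}\label{th:stable}
There is an absolute constant $C_0$ with the following property. Fix a state $\rho$ with $\|\rho-W_0\|_2\le\theta_0$, and let $0<\delta<1$ and
\[
T\ge C_0\,r\kappa^n\big(n+\log(K/\delta)\big).
\]
Let $y_t=\cA_{b_t}(\rho)+\xi_t$ for $1\le t\le KT$, where each setting $b_t$ is uniform and independent of $(b_i,\xi_i)_{i<t}$. Put $\eta:=\sum_t\|\xi_t\|_1$. Then, with probability at least $1-\delta$,
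\begin{align}
\|\rho-W_K\|_2&\le20\,\frac{\sigma_r(\rho)_1+\eta}{\sqrt r}+5\cdot2^{-K}\theta_0,\label{eq:st2}\\
\|\rho-W_K\|_1&\le36\,\big(\sigma_r(\rho)_1+\eta\big)+9\sqrt r\,2^{-K}\theta_0.\label{eq:st1}
\end{align}
\end{theorem}
\begin{proof}
See Section \ref{sec:stable}.
\end{proof}

\begin{remark}
One may always take $W_0=0$ and $\theta_0=1$. The decoder does not need to know $\sigma_r(\rho)_1$ or $\eta$. The noise may depend on the current and earlier settings, which covers counting noise and systematic errors.\end{remark}

The next theorem treats the feasibility decoder for uniform settings, and answers the first half of Question iii.

\begin{theorem}\label{th:sdp}
There is an absolute constant $C_1$ with the following property. Fix a state $\rho$ and $0<\delta<1$. Let $\cB$ consist of at least $C_1r\kappa^n\,n\,(n+\log(1/\delta))$ independent uniform settings. Then, with probability at least $1-\delta$,
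\[
\|\rho'-\rho\|_1\le3d^2\,\sigma_r(\rho)_1\qquad\text{for all }\rho'\in\cF_\cB(\rho).
\]
In particular, on this event $\cF_\cB(\rho)=\{\rho\}$ if $\rank\rho\le r$.
\end{theorem}
\begin{proof}
See Section \ref{sec:sdp}.
\end{proof}

Theorem \ref{th:stable} removes the factor $d^2$, which completes the answer.

\begin{corollary}\label{co:io}
There are an absolute constant $C_2$ and a decoder $\Delta$ with the following property. Let $\cB$ consist of at least $C_2r\kappa^n\,n\,(n+\log(1/\delta))$ independent uniform settings. Then for each fixed state $\rho$, with probability at least $1-\delta$,
\[
\|\rho-\Delta(\cA_\cB(\rho))\|_2\le25\,\frac{\sigma_r(\rho)_1}{\sqrt r},\qquad
\|\rho-\Delta(\cA_\cB(\rho))\|_1\le45\,\sigma_r(\rho)_1 .
\]
\end{corollary}
\begin{proof}
Let $\cF$ be the feasible set for the first half of the settings, and pick $\rho'\in\cF$. Let $w_1,\ldots,w_{d^2}$ be the widths of $\cF$ along an orthonormal basis of the Hermitian matrices. Each width is found by two semidefinite programs. Set
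\[
W_0:=\rho'_{[2r]},\qquad\theta_0:=\|\rho'-W_0\|_2+\Big(\sum_iw_i^2\Big)^{1/2}.
\]
Since $\rho\in\cF$, we have $\|\rho-W_0\|_2\le\theta_0$. If $\theta_0=0$, return $W_0$. By Theorem \ref{th:sdp}, with probability at least $1-\delta/2$,
\[
\theta_0\le\|\rho'-\rho_{[r]}\|_2+6d^3\sigma_r(\rho)_1\le(3d^2+1+6d^3)\sigma_r(\rho)_1\le8d^3\sigma_r(\rho)_1 .
\]
Condition on the first half, and apply Theorem \ref{th:stable} to the second half with $K=4n+3$, $\eta=0$ and failure probability $\delta/2$. Both bounds follow, since $2^{-K}\theta_0\le\sigma_r(\rho)_1/d\le\sigma_r(\rho)_1/\sqrt r$.
\end{proof}

\begin{remark}
Two gaps remain. For instance optimality, and for independent uniform settings, our results only place the best base in $[3/2,\kappa]$. For a single family that recovers all pure states, they only place it in $[3/2,\sqrt3]$.
\end{remark}

\section{Proof of Theorem \ref{th:exact}}\label{sec:exact}

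For a space $V$ of matrices, let $\col V$ be the sum of the column spaces of its elements. The proof rests on the following lemma, which is proved after the theorem. For $n=0$ there is one setting, the empty string, and its map is the identity on $\C$.

\begin{lem}\label{lem:up}
Let $n\ge0$, and let $V$ be a nonzero complex subspace of $\C^{2^n\times2^n}$. Then
\begin{equation}\label{eq:up}
\sum_{b\in\cP^n}\rank\big(\cA_b|_V\big)\ \ge\ 2^n\,\frac{\dim V}{\dim\col V}.
\end{equation}
\end{lem}

Equality holds, for example, when $V$ is spanned by any subset of $\cP^{\otimes n}$.

\begin{proof}[Proof of Theorem \ref{th:exact}]
For $x\in\{\pm\}^{n-j}$ and a matrix $H$, let $H_x$ be the $2^j\times2^j$ diagonal block obtained by fixing the first $n-j$ qubits to the $Z$-eigenvectors labelled by $x$. Every $\rho_x$ has rank at most $r$. For $0\le j\le n-1$ and $x\in\{\pm\}^{n-j-1}$, put
\[
V_x:=\{M\in\C^{2^j\times2^j}:\ \col M\subseteq\col\rho_{x+},\ \col M^*\subseteq\col\rho_{x-}\}.
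\]
This space depends only on $\rho$, and $\dim V_x\le r^2$ and $\dim\col V_x\le r$.

\medskip
\textbf{Step 1: Show that $\cA_{\cB_j}$ is injective on every $V_x$.}

Reveal the strings of $\cB_j$ one at a time. Let $V\subseteq V_x$ be the common kernel of those revealed so far. By Lemma \ref{lem:up}, the next string lowers $\dim V$ by at least $(2/3)^jr^{-1}\dim V$ in conditional expectation. Therefore
\[
\E\dim\big(V_x\cap\ker\cA_{\cB_j}\big)\le r^2\Big(1-\frac{(2/3)^j}{r}\Big)^{L_j}\le4^{-(n-j)}\delta .
\]
There are $2^{n-j-1}$ strings $x$ for each $j$. By Markov's inequality, all these kernels are trivial with probability at least $1-\delta$. We work on this event.

\medskip
\textbf{Step 2: Merge the blocks.}

Let $\rho'\in\cF_\cB(\rho)$. We show by induction on $j$ that $\rho'_x=\rho_x$ for all $x\in\{\pm\}^{n-j}$. The case $j=0$ is given by the setting $Z^n$. Assume the claim for $j$, and let $x\in\{\pm\}^{n-j-1}$. Then
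\[
\rho'_x-\rho_x=\begin{pmatrix}0&M\\M^*&0\end{pmatrix}.
\]
If $\left(\begin{smallmatrix}A&B\\B^*&C\end{smallmatrix}\right)\succeq0$, then $\col B\subseteq\col A$ and $\col B^*\subseteq\col C$. Applying this to $\rho_x$ and $\rho'_x$ gives $M\in V_x$. For $b\in\cB_j$, the settings $Z^{n-j-1}Xb$ and $Z^{n-j-1}Yb$ give $\cA_b(M+M^*)=0$ and $\cA_b(M-M^*)=0$, respectively. Hence $\cA_{\cB_j}(M)=0$, and $M=0$ by Step 1. The case $j=n$ says that $\rho'=\rho$.

\medskip
\textbf{Step 3: Count the settings.}

Since $\sum_{i\ge1}(2/3)^i=2$ and $\sum_{i\ge1}i(2/3)^i=6$,
\[
\#\cB\le1+2\sum_{j=0}^{n-1}L_j\le1+2n+r(3/2)^n\big(12\log4+4\log(r^2/\delta)\big).
\]
The stated bound follows from $1+2n\le3(3/2)^n$ and $12\log4<17$.
\end{proof}

We use the following notation here and in Section \ref{sec:lip}. For $n\ge1$, expand a matrix along its first qubit as
\[
H=I\otimes H_I+\sum_{a\in\cP}a\otimes H_a,
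\]
and for $a\in\cP$ and $\epsilon=\pm$ set
\[
\pi_{a,\epsilon}(H):=(e_{a,\epsilon}^*\otimes I)\,H\,(e_{a,\epsilon}\otimes I)=H_I+\epsilon H_a .
\]
For $b\in\cP^{n-1}$ we then have
\begin{equation}\label{eq:split}
\cA_{ab}(H)=\big(\cA_b(\pi_{a,+}(H)),\ \cA_b(\pi_{a,-}(H))\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:up}]
We use induction on $n$. The case $n=0$ is trivial, so let $n\ge1$. As in the construction of Harder--Narasimhan filtrations, choose a nonzero subspace of $V$ that maximizes the ratio in \eqref{eq:up}. The left side of \eqref{eq:up} is monotone in $V$, so we may replace $V$ by this subspace. With $U:=\col V$ and $\mu:=\dim V/\dim U$, we now have
\begin{equation}\label{eq:slope}
\dim\col V'\ge\dim V'/\mu\qquad\text{for every subspace }V'\subseteq V.
\end{equation}
Define
\[
V_0:=\{H\in V:H_I=0\},\qquad K_a:=\{H\in V_0:H_a=0\},
\]
and let $J_a:=\bigcap_{a'\ne a}K_{a'}$ be the space of all $H\in V$ of the form $a\otimes H_a$. Put
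\[
v:=\dim V_0,\quad w:=\dim V-v,\quad y_a:=v-\dim K_a,\quad y:=\sum_ay_a .
\]
Then $\dim U=(v+w)/\mu$ and $\dim J_a\ge v-(y-y_a)$. Since $\bigcap_aK_a=0$, we have $y\ge v$, and hence
\[
m:=(w+y/2)/\mu>0 .
\]
The column space of $\pi_{a,\epsilon}(V)$ lies in $(e_{a,\epsilon}^*\otimes I)U$, which has dimension
\[
u_{a,\epsilon}:=\dim U-\dim\big(U\cap(e_{a,-\epsilon}\otimes\C^{2^{n-1}})\big).
\]

\medskip
\textbf{Step 1: Show that $\min_\epsilon u_{a,\epsilon}\le m$ for each $a$.}

Elements of $K_a$ anticommute with $a\otimes I$, and elements of $J_a$ commute with it. Hence $\col(K_a+J_a)\subseteq U$ is invariant under $a\otimes I$. It is therefore the sum of its intersections with the two eigenspaces $e_{a,\pm}\otimes\C^{2^{n-1}}$. The sum $K_a+J_a$ is direct and has dimension at least $2v-y$. By \eqref{eq:slope},
\[
u_{a,+}+u_{a,-}\le\frac{2(v+w)-(2v-y)}{\mu}=2m .
\]

\medskip
\textbf{Step 2: Show that $u_{a,\epsilon}\le3m/2$ for all $a$ and $\epsilon$.}

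The direct sum $J:=J_X+J_Y+J_Z$ has dimension at least $3v-2y$. Since Pauli matrices are invertible, $\col J=\C^2\otimes B$ for some subspace $B$. By \eqref{eq:slope}, $\dim B\ge(3v/2-y)/\mu$. As $U$ contains $e_{a,-\epsilon}\otimes B$, we obtain
\[
\mu\,u_{a,\epsilon}\le w+y-v/2 .
\]
We also have $\mu\,u_{a,\epsilon}\le w+v$. Averaging these bounds with weights $2/3$ and $1/3$ gives $\mu\,u_{a,\epsilon}\le w+2y/3\le3\mu m/2$.

\medskip
\textbf{Step 3: Apply the induction hypothesis.}

Fix $a$, choose $\epsilon$ with $u_{a,\epsilon}\le m$, and set
\[
V':=\pi_{a,\epsilon}(V),\qquad V'':=\pi_{a,-\epsilon}(V\cap\ker\pi_{a,\epsilon}).
\]
The common kernel of $\pi_{a,+}$ and $\pi_{a,-}$ in $V$ is $K_a$. Hence
\[
\dim V'+\dim V''=w+y_a,\qquad\dim V'\ge\dim\pi_{a,\epsilon}(V_0)=y_a .
\]
A pair $(f,g)$ of linear maps has rank equal to $\rank f+\rank(g|_{\ker f})$. Thus \eqref{eq:split} gives
\[
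\rank(\cA_{ab}|_V)\ge\rank(\cA_b|_{V'})+\rank(\cA_b|_{V''}).
\]
Apply the induction hypothesis to those of $V'$ and $V''$ that are nonzero. By Steps 1 and 2,
\[
\sum_{b\in\cP^{n-1}}\rank(\cA_{ab}|_V)\ge\frac{2^{n-1}}m\Big(\dim V'+\frac23\dim V''\Big)\ge\frac{2^{n-1}}m\Big(y_a+\frac23w\Big).
\]
The sum of the right sides over $a\in\cP$ is $2^{n-1}(y+2w)/m=2^n\mu$.
\end{proof}

\begin{remark}\label{re:uniform}
Replace $\cB_j$ in Theorem \ref{th:exact} by the product of $\lfloor j/2\rfloor$ copies of $\{XX,YY,ZZ\}$, with a last factor $\{X,Z\}$ if $j$ is odd. Then $\#\cB\le4\cdot3^{n/2}$, and $\cF_\cB(\rho)=\{\rho\}$ for \emph{every} pure state $\rho$.

Indeed, the nonzero elements of $V_x$ now have rank one, so it suffices to show that $\cA_{\cB_j}$ annihilates no matrix of rank one. For $j=1$ the kernel is spanned by $Y$. For $j=2$, suppose that $uv^*\ne0$ is in the kernel. Both of its partial traces vanish. Splitting $u$ and $v$ along the first qubit gives $u_+v_+^*=-u_-v_-^*$, so $u$ and $v$ are product vectors. Hence $uv^*=(\sum_a\alpha_aa)\otimes(\sum_a\beta_aa)$, and rank one forces $\sum_a\alpha_a^2=\sum_a\beta_a^2=0$. Each of $\alpha$ and $\beta$ then has at least two nonzero entries. So $\alpha_a\beta_a\ne0$ for some $a$, and $\cA_{aa}(uv^*)\ne0$, a contradiction. For larger $j$, fix row and column indices of the last $j-2$ qubits so that the resulting $4\times4$ submatrix is nonzero. The case $j=2$ gives a setting and an outcome on the first two qubits whose diagonal block is nonzero. This block has rank one, and we continue by induction.
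\end{remark}

\section{Proof of Proposition \ref{pr:lower}}\label{sec:lower}

We use the familiar fact that the relative phase of a Greenberger--Horne--Zeilinger state is lost once a single qubit is measured along its defining axis.

\begin{proof}[Proof of Proposition \ref{pr:lower}]
Let $j:=\min\{\lfloor\log_2r\rfloor,n-1\}$, so that $r/2\le2^j\le r$. For $c\in\cP^n$, put $P:=c_1\otimes\cdots\otimes c_j$, with $P=1$ if $j=0$, and
\[
u:=\bigotimes_{i>j}e_{c_i,+},\qquad v:=\bigotimes_{i>j}e_{c_i,-},\qquad g_\pm:=\frac{u\pm v}{\sqrt2}.
\]
The states
\[
\rho_c^\pm:=2^{-j}\Big(\frac{I+P}2\otimes g_\pm g_\pm^*+\frac{I-P}2\otimes g_\mp g_\mp^*\Big)
\]
have rank $2^j$, and $\rho_c^+-\rho_c^-=2^{-j}P\otimes(uv^*+vu^*)$. A setting $b$ can distinguish them only if $b_i=c_i$ for all $i\le j$ and $b_i\ne c_i$ for all $i>j$. For fixed $b$ and uniform $c$, this has probability $3^{-j}(2/3)^{n-j}=2^{-j}(2/3)^n$.

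For each $c$, run the decoder on $\rho_c^+$ and $\rho_c^-$ with the same $\cB$ and the same internal randomness. Both runs succeed with probability at least $1/3$, and in that case some $b\in\cB$ distinguishes the two states. Averaging over $c$ gives $L\,2^{-j}(2/3)^n\ge1/3$.
\end{proof}

\section{Proof of Theorem \ref{th:lip}}\label{sec:lip}

The theorem reduces to an inequality for a single qubit.

\begin{lem}\label{lem:qubit}
Let $\lambda:=3/(2\kappa)=3-3/\sqrt2$. Suppose that $\beta_a\in(-1,1)$ for $a\in\cP$, and that $\sum_a\beta_a^2\le1$. Then for all real numbers $t$ and $t_a$,
\[
\sum_{a\in\cP}\Big(t^2+\frac{(t_a-\beta_at)^2}{1-\beta_a^2}\Big)\ge\lambda\Big(t^2+\sum_{a\in\cP}t_a^2\Big).
\]
\end{lem}
\begin{proof}
Since $\lambda<1$, minimizing over $t_a$ gives
\[
\frac{(t_a-\beta_at)^2}{1-\beta_a^2}-\lambda t_a^2\ge-f(\beta_a^2)\,t^2,\qquad f(x):=\frac{\lambda x}{1-\lambda+\lambda x}.
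\]
The function $f$ is increasing and concave on $[0,1]$. Hence
\[
\sum_af(\beta_a^2)\le3f(1/3)=\frac{3\lambda}{3-2\lambda}=\frac3{\sqrt2}=3-\lambda,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lip}]
We prove \eqref{eq:chi} by induction on $n$. It is an equality for $n=0$. Let $n\ge1$, and normalize $S$ so that $\tr S=1$. The numbers $\beta_a:=\tr(S(a\otimes I))$ form the Bloch vector of a positive definite one-qubit state, so $\sum_a\beta_a^2<1$. The matrix $\pi_{a,\epsilon}(S)$ is positive definite with trace $(1+\epsilon\beta_a)/2$. By \eqref{eq:split} and the induction hypothesis, the left side of \eqref{eq:chi} is at least
\[
\frac{\kappa^{-(n-1)}}3\sum_{a,\epsilon}\frac{2\|H_I+\epsilon H_a\|_2^2}{1+\epsilon\beta_a}
=\frac{4\kappa^{-(n-1)}}3\sum_a\Big(\|H_I\|_2^2+\frac{\|H_a-\beta_aH_I\|_2^2}{1-\beta_a^2}\Big).
\]
Expand $H_I$ and $H_a$ in an orthonormal basis of the Hermitian matrices, and apply Lemma \ref{lem:qubit} to each coordinate. Since $\|H\|_2^2=2\|H_I\|_2^2+2\sum_a\|H_a\|_2^2$, the last expression is at least
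\[
\frac{2\lambda}3\kappa^{-(n-1)}\|H\|_2^2=\kappa^{-n}\|H\|_2^2 .
\]

For \eqref{eq:hell}, take $H=\rho-\rho'$ and $S=\rho+\rho'+\varepsilon I$. Use the inequality $(p-q)^2/(p+q+\varepsilon)\le2(\sqrt p-\sqrt q)^2$ for $p,q\ge0$, and let $\varepsilon\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{th:stable}}\label{sec:stable}

Let $D(\omega'\|\omega):=\tr\omega'(\log\omega'-\log\omega)$ be the relative entropy. It is nonnegative on states, and $D(\omega'\|\omega^\circ)\le\log(2d)$ for $\omega'\in\cD$. For a positive definite $\omega\in\cD$ and a setting $b$, take $q$ as in \eqref{eq:g} and define
\[
\Phi_{b,\omega}(z):=\sum_s\frac{z_s^2}{q_s+|z_s|},\qquad z\in\R^d .
\]
Each summand is an even, $1$-Lipschitz function of $z_s$. Therefore
\begin{equation}\label{eq:pert}
\Phi_{b,\omega}(z)-\|\xi\|_1\le\Phi_{b,\omega}(z+\xi)\le\Phi_{b,\omega}(z)+\|\xi\|_1 .
\end{equation}
This resembles the perturbation inequality \cite[Lemma 3.1]{XiaXu}. Our first lemma says that a visible discrepancy produces progress in relative entropy.

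\begin{lem}\label{lem:step}
Let $\omega,\bar\omega\in\cD$ with $\omega$ positive definite. Let $y=\cA_b(h(\bar\omega))+\xi$ and $\omega'=\cU(\omega;b,y)$. Then
\[
\Phi_{b,\omega}\big(\cA_b(h(\bar\omega)-h(\omega))\big)\le4\big(D(\bar\omega\|\omega)-D(\bar\omega\|\omega')\big)+3\|\xi\|_1 .
\]
\end{lem}
\begin{proof}
We use the notation of \eqref{eq:g}. The Golden--Thompson inequality states that $\tr e^{A+B}\le\tr(e^Ae^B)$ for Hermitian $A,B$. Together with $e^x\le1+x+x^2$ for $|x|\le1$, it gives
\[
N\le\tr(\omega_+e^G)+\tr(\omega_-e^{-G})\le1+\langle g,\cA_b(h(\omega))\rangle+\sum_sq_sg_s^2 .
\]
Since $\log N\le N-1$ and $\|g\|_\infty\le1/2$,
\begin{align*}
D(\bar\omega\|\omega)-D(\bar\omega\|\omega')&=\langle g,\cA_b(h(\bar\omega))\rangle-\log N\\
&\ge\langle g,z-\xi\rangle-\sum_sq_sg_s^2\ \ge\ \tfrac14\Phi_{b,\omega}(z)-\tfrac12\|\xi\|_1 .
\end{align*}
Now apply \eqref{eq:pert}, noting that $z=\cA_b(h(\bar\omega)-h(\omega))+\xi$.
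\end{proof}

The second lemma transfers Theorem \ref{th:lip} to the sampled settings.

\begin{lem}\label{lem:transfer}
Let $(\cG_t)$ be a filtration. Suppose that each $b_t$ is $\cG_t$-measurable, uniform and independent of $\cG_{t-1}$. Let $\omega_t\in\cD$ be positive definite, let $M_t$ be Hermitian with $\|M_t\|_1\le2$, and suppose that both are $\cG_{t-1}$-measurable. Then, with probability at least $1-\delta$,
\[
\sum_{t=1}^T\|M_t\|_2^2\le6\kappa^n\Big(\sum_{t=1}^T\Phi_{b_t,\omega_t}(\cA_{b_t}(M_t))+2\log\frac1\delta\Big).
\]
\end{lem}
\begin{proof}
Let $\phi_t:=\Phi_{b_t,\omega_t}(\cA_{b_t}(M_t))$ and $\bar\phi_t:=\E(\phi_t\mid\cG_{t-1})$. We have $|\cA_b(M_t)|\le\cA_b(|M_t|)$ entrywise, so $0\le\phi_t\le2$. Apply \eqref{eq:chi} with $S=(\omega_t)_++(\omega_t)_-+|M_t|$, whose trace is at most $3$. This gives $\bar\phi_t\ge\kappa^{-n}\|M_t\|_2^2/3$.

On $[0,2]$ we have $e^{-x/2}\le1-x/4$. Hence $\exp\big(\sum_{i\le t}(\bar\phi_i/4-\phi_i/2)\big)$ is a supermartingale. By Markov's inequality, $\sum_t\bar\phi_t\le2\sum_t\phi_t+4\log(1/\delta)$ with probability at least $1-\delta$.
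\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Put $\tau:=\sigma_r(\rho)_1+\eta$.

\medskip
\textbf{Step 1: Separate the tail.}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho$. For $i>2r$ we have $\lambda_i\le\sigma_r(\rho)_1/r$. Hence, as for sparse vectors,
\begin{equation}\label{eq:tail2}
\sigma_{2r}(\rho)_2\le\sigma_r(\rho)_1/\sqrt r .
\end{equation}
If $W\in\Sigma_{2r}$, then $\rho_{[r]}-W$ has rank at most $3r$, so $\sigma_{3r}(\rho-W)_1\le\sigma_r(\rho)_1$. The Cauchy--Schwarz inequality for the $3r$ largest singular values then gives
\begin{equation}\label{eq:tail1}
\|\rho-W\|_1\le\sqrt{3r}\,\|\rho-W\|_2+\sigma_r(\rho)_1 .
\end{equation}

\medskip
\textbf{Step 2: Estimate the error of one round.}

Consider a round $k$ with $\|\rho-W_k\|_1\le R_k$. This condition is determined by the earlier batches. Choose $\bar\omega\in\cD$ with $h(\bar\omega)=(\rho-W_k)/R_k$, and put $M_t:=h(\bar\omega)-h(\omega_t)$. Summing Lemma \ref{lem:step} over the batch gives
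\[
\sum_{t=1}^T\Phi_{b_t,\omega_t}(\cA_{b_t}(M_t))\le4\log(2d)+3\eta/R_k .
\]
By Lemma \ref{lem:transfer} and convexity, with conditional probability at least $1-\delta/K$,
\begin{equation}\label{eq:round}
\Big\|\rho-W_k-\frac{R_k}T\sum_{t=1}^Th(\omega_t)\Big\|_2^2\le\frac{24\,r\kappa^n\theta_k^2}{T}\Big(4\log(2d)+\frac{3\eta}{R_k}+2\log\frac K\delta\Big).
\end{equation}
Thus, with probability at least $1-\delta$, \eqref{eq:round} holds in every such round. We work on this event.

\medskip
\textbf{Step 3: Show that the error bound halves while the tail is small.}

Let $k^*$ be the least $k$ such that $k=K$ or $\sqrt r\,\theta_k<4\tau$. We claim that $\|\rho-W_k\|_2\le\theta_k$ for all $k\le k^*$. This holds for $k=0$. Suppose that it holds for some $k<k^*$. Then $\tau\le\sqrt r\,\theta_k/4$, so $\eta\le R_k$, and \eqref{eq:tail1} gives
\[
\|\rho-W_k\|_1\le(\sqrt3+1/4)\sqrt r\,\theta_k\le R_k .
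\]
If $C_0$ is large enough, the right side of \eqref{eq:round} is therefore at most $(\theta_k/8)^2$. The ball in Definition \ref{de:dec} contains $\rho-W_k$, so the projection does not increase the error. Hence $\|\rho-(W_k+H_k)\|_2\le\theta_k/8$. Comparing $W_{k+1}$ with the competitor $\rho_{[2r]}$ and using \eqref{eq:tail2}, we get
\[
\|\rho-W_{k+1}\|_2\le2\|\rho-(W_k+H_k)\|_2+\sigma_{2r}(\rho)_2\le\frac{\theta_k}4+\frac{\theta_k}4=\theta_{k+1}.
\]

\medskip
\textbf{Step 4: Bound the effect of the remaining rounds.}

In every round, $W_k$ is also a competitor in the definition of $W_{k+1}$. Hence $\|W_{k+1}-W_k\|_2\le2\|H_k\|_2\le2\theta_k$. Summing over $k\ge k^*$ gives
\[
\|\rho-W_K\|_2\le5\theta_{k^*}\le5\max\{4\tau/\sqrt r,\ 2^{-K}\theta_0\}.
\]
This proves \eqref{eq:st2}, and \eqref{eq:st1} follows from \eqref{eq:tail1}.
\end{proof}

\section{Proof of Theorem \ref{th:sdp}}\label{sec:sdp}

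We follow the golfing scheme of Gross \cite{Gross}. Its basic step is usually obtained from a linear estimator and a matrix Bernstein inequality. Here it comes from the two lemmas of Section \ref{sec:stable}.

\begin{lem}\label{lem:cert}
Fix $O\in\Sigma_{2r}$ with $\|O\|_\infty\le1$. Let $b_1,\ldots,b_T$ be independent uniform settings, where $T\ge Cr\kappa^n(n+\log(1/\delta))$ for a large absolute constant $C$. Then, with probability at least $1-\delta$, there is a Hermitian $\Gamma$ such that $\|O-\Gamma\|_\infty\le1/8$ and $\tr(\Gamma H)=0$ for every Hermitian $H\in\bigcap_t\ker\cA_{b_t}$.
\end{lem}
\begin{proof}
For $1\le t\le T+1$, let $\cN_t$ be the space of Hermitian $H$ with $\cA_{b_i}(H)=0$ for all $i<t$. Put $\gamma:=1/(16\log(2d))$, and let $\omega_t$ maximize the strictly concave function
\[
F(\omega):=\tr(Oh(\omega))-\gamma D(\omega\|\omega^\circ)
\]
over $\{\omega\in\cD:h(\omega)\in\cN_t\}$. The point $\omega^\circ$ is feasible, so $0\le F(\omega_t)\le1$. At a singular state the entropy has infinite derivative in the direction of $\omega^\circ$, so $\omega_t$ is positive definite. The derivative of $F$ at $\omega_t$ therefore vanishes in all feasible directions. Relative entropy is the Bregman divergence of the negative entropy, and $\omega_{t+1}$ is feasible at time $t$. Hence
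\[
F(\omega_t)-F(\omega_{t+1})=\gamma D(\omega_{t+1}\|\omega_t).
\]

Apply Lemma \ref{lem:step} with $\omega=\omega_t$, $\bar\omega=\omega_{t+1}$ and $\xi=0$. Since $\cA_{b_t}(h(\omega_{t+1}))=0$, we obtain
\[
\sum_{t=1}^T\Phi_{b_t,\omega_t}\big(\cA_{b_t}(h(\omega_t))\big)\le4\sum_{t=1}^TD(\omega_{t+1}\|\omega_t)\le\frac4\gamma=64\log(2d).
\]
The state $\omega_t$ depends only on $b_1,\ldots,b_{t-1}$. By Lemma \ref{lem:transfer} with $M_t=h(\omega_t)$, with probability at least $1-\delta$ some $t\le T$ satisfies $\|h(\omega_t)\|_2^2\le1/(512r)$. For this $t$ we have $F(\omega_t)\le\|O\|_2\|h(\omega_t)\|_2\le1/16$.

Every $H\in\cN_{T+1}$ with $\|H\|_1\le1$ equals $h(\omega)$ for some $\omega$ that is feasible at time $t$. Thus
\[
\tr(OH)\le F(\omega_t)+\gamma\log(2d)\le1/8 .
\]
By the duality of $\|\cdot\|_1$ and $\|\cdot\|_\infty$, the operator norm distance from $O$ to $\cN_{T+1}^\perp$ is at most $1/8$.
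\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sdp}]
Let $P$ be the projection onto the span of $r$ leading eigenvectors of $\rho$, and let $Q:=I-P$. Let $\cT$ be the space of Hermitian $O$ with $QOQ=0$, so that $\cT\subseteq\Sigma_{2r}$. Let $\cN$ be the Hermitian kernel of $\cA_\cB$. Put $K:=n+2$, and split $\cB$ into $K$ batches. If $C_1$ is large enough, Lemma \ref{lem:cert} applies to each batch with failure probability $\delta/(K(d^2+1))$.

\medskip
\textbf{Step 1: Control one functional.}

Fix $O_0\in\cT$ with $\|O_0\|_\infty\le1$. Suppose that $O_k\in\cT$ depends only on the first $k$ batches and satisfies $\|O_k\|_\infty\le4^{-k}$. Apply Lemma \ref{lem:cert} to $4^kO_k$ and the next batch. Unless it fails, we get $\Gamma_k\in\cN^\perp$ such that $E_k:=O_k-\Gamma_k$ satisfies $\|E_k\|_\infty\le4^{-k}/8$. Set $O_{k+1}:=E_k-QE_kQ\in\cT$. Then $\|O_{k+1}\|_\infty\le4^{-k-1}$, and for $H\in\cN$,
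\[
\tr(O_kH)=\tr(E_kH)=\tr(O_{k+1}H)+\tr(E_k\,QHQ).
\]
Summing over $0\le k<K$ gives
\begin{equation}\label{eq:golf}
|\tr(O_0H)|\le\frac{\|H\|_1}{16d^2}+\frac{\|QHQ\|_1}6\qquad\text{for all }H\in\cN .
\end{equation}

\medskip
\textbf{Step 2: Control the component in $\cT$.}

With probability at least $1-\delta$, inequality \eqref{eq:golf} holds for $O_0=P$ and for every element of a fixed orthonormal basis of $\cT$. This basis has at most $d^2$ elements, and $H-QHQ$ is the orthogonal projection of $H$ onto $\cT$. Since $\|\cdot\|_1\le d\|\cdot\|_2$, every $H\in\cN$ satisfies
\[
\|H-QHQ\|_1\le\frac{\|H\|_1}{16}+\frac{d^2}6\|QHQ\|_1 .
\]
As $d\ge2$, this implies the first inequality below. The second then follows from \eqref{eq:golf}:
\begin{equation}\label{eq:two}
\|H\|_1\le d^2\|QHQ\|_1,\qquad|\tr(PH)|\le\tfrac14\|QHQ\|_1 .
\end{equation}

\medskip
\textbf{Step 3: Use positivity.}

Let $\rho'\in\cF_\cB(\rho)$ and $H:=\rho'-\rho\in\cN$. Since $\tr H=0$ and $\tr(Q\rho)=\sigma_r(\rho)_1$,
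\[
\|QHQ\|_1\le\tr(Q\rho')+\tr(Q\rho)=-\tr(PH)+2\sigma_r(\rho)_1 .
\]
By \eqref{eq:two}, $\|QHQ\|_1\le\frac83\sigma_r(\rho)_1$, and hence $\|H\|_1\le3d^2\sigma_r(\rho)_1$.
\end{proof}

\end{document}
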